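\documentclass[11pt]{article}

\usepackage{algorithm, algorithmic}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\INDSTATE}[1][1]{\STATE\hspace{#1\algorithmicindent}}
\newcommand{\pr}[2]{\underset{#1}{\mathbb{P}}\left[ #2 \right]}
\newcommand{\ex}[2]{\underset{#1}{\mathbb{E}}\left[ #2 \right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hl}{\hat{\ell}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Differential Privacy in Adversarial Bandits is Additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
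\maketitle

\pagenumbering{gobble}
\begin{abstract}
We determine, up to logarithmic factors, the optimal regret of differentially private algorithms for the adversarial multi-armed bandit problem. In previous algorithms the privacy parameter $\eps$ enters the regret as a multiplicative factor. We show that an additive term is enough.

Specifically, we consider $K$ arms and $T$ rounds, with an arbitrary sequence of losses in $[0,1]$ that is fixed in advance. We give an efficient $(\eps,0)$-differentially private algorithm with expected regret
$$
\tilde{O}\left(\sqrt{KT} + \frac{K}{\eps}\right),
$$
improving on the bound $O(\sqrt{KT/\eps})$ of Asi, Raman, and Talwar (ICML'25). Both terms are necessary, even for $(\eps,\delta)$-differential privacy with $\delta \leq 1/(16T)$. Thus privacy costs only logarithmic factors whenever $\eps \geq \sqrt{K/T}$.

Our algorithm resembles a mechanism that Steinke and Ullman (2015) introduced for releasing marginals: both calibrate the noise to the typical coordinates, and use a second private mechanism to find and repair the exceptional ones.
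\end{abstract}

\vfill
\newpage

\tableofcontents

\vfill
\newpage

\pagenumbering{arabic}
\section{Introduction}

In the \emph{multi-armed bandit problem}, a learner repeatedly chooses one of $K$ actions, called arms, and observes only the loss of the arm it chose. In applications such as recommendation and clinical trials, each observation describes one person, and the learner's later choices can reveal it. \emph{Differential privacy} \cite{DMNS06,DKMMN06} rules this out by requiring that the sequence of choices depend very little on the losses of any one round.

We study the \emph{adversarial} version of the problem \cite{ACFS02}, which makes no statistical assumption. The losses $\ell_1,\dots,\ell_T \in [0,1]^K$ are arbitrary and are fixed before play begins. In round $t$ the learner plays an arm $a_t$ and sees $\ell_t(a_t)$. Its \emph{regret} is
$$
\ex{}{\sum_{t=1}^T \ell_t(a_t)} - \min_{k \in [K]} \sum_{t=1}^T \ell_t(k).
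$$
Without privacy, the optimal regret for $T \geq K$ is $\Theta(\sqrt{KT})$ \cite{ACFS02,AB09}.

In two easier versions of the problem, privacy is known to add only $\tilde{O}(K/\eps)$ to the regret. One is the \emph{stochastic} version, where the loss vectors are independent and identically distributed \cite{SS19}. The other is the \emph{full-information} version, where the learner sees all of $\ell_t$ \cite{AS17}; see \cite{AFKT23,AKLT24,LY26} for work on its dependence on $K$ and on the losses.

For adversarial bandits the known guarantees are much weaker. Following early work of Thakurta and Smith \cite{TS13}, Tossou and Dimitrakakis \cite{TD17} and Agarwal and Singh \cite{AS17} obtained regret $\tilde{O}(\sqrt{KT}/\eps)$. The best bound we know of is $O(\sqrt{KT/\eps})$, due to Asi, Raman, and Talwar \cite{ART25}. Meanwhile the known lower bound, which comes from stochastic instances, is only about $\sqrt{KT} + K/\eps$ \cite{SS18,AB22}. It has remained open whether privacy must multiply the regret by a power of $1/\eps$. Our main result shows that it need not.

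\begin{thm}[Main Theorem] \label{thm:intro-upper}
For every $2 \leq K \leq T$ and $0 < \eps \leq 1$, there is an efficient $(\eps,0)$-differentially private bandit algorithm whose regret on every loss sequence is
$$
O\left(\sqrt{KT}\,\log^{3/2} T + \frac{K \log^5 T}{\eps}\right).
$$
\end{thm}

For example, when $\eps = \sqrt{K/T}$ the previous bound is $K^{1/4}T^{3/4}$, while ours is $\tilde{O}(\sqrt{KT})$. We have not optimized the logarithms, and for constant $\eps$ the bound of \cite{ART25} is smaller than ours by a polylogarithmic factor. We also stress that the losses are fixed in advance. Against an adversary who reacts to the learner's choices, much larger lower bounds are known even with full information \cite{AFKT23,LY26}.

\subsection{Pure Versus Approximate Privacy}

Our algorithm satisfies pure differential privacy ($\delta = 0$). One might hope that allowing $\delta > 0$ would reduce the term $K/\eps$. The next theorem shows that, for small $\delta$, at most logarithmic factors can be saved. Bounds of this form are known for pure differential privacy \cite{SS18,AB22}. We include a short proof that also tracks the dependence on $\delta$.

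\begin{thm} \label{thm:intro-lower}
Let $K \geq 2$, $\eps > 0$, and $\delta \geq 0$, and suppose that $\gamma := K/(\eps T) + T\delta$ is at most $1/8$. Every $(\eps,\delta)$-differentially private bandit algorithm has regret at least
$$
\frac{K}{32\eps} \ln\frac{1}{\gamma}
$$
on some loss sequence.
\end{thm}

Together with the non-private lower bound, the two theorems determine the optimal regret up to factors polylogarithmic in $T$.

\begin{cor} \label{cor:minimax}
For $2 \leq K \leq T$, $0<\eps \leq 1$, and $0 \leq \delta \leq 1/(16T)$, the optimal worst-case regret of an $(\eps,\delta)$-differentially private bandit algorithm is
$$
\tilde{\Theta}\left(\min\left\{T,\ \sqrt{KT} + \frac{K}{\eps}\right\}\right).
$$
\end{cor}

\begin{figure}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c||cc|c|}
\hline
Losses & Type & \multicolumn{2}{c|}{Previous bound} & This work\\
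\hline\hline
Stochastic & Lower & $\Omega(\sqrt{KT} + K/\eps)$ & \cite{ACFS02,SS18,AB22} & \\
\hline
Stochastic & Upper & $\tilde{O}(\sqrt{KT} + K/\eps)$ & \cite{SS19} & \\
\hline\hline
Adversarial & Upper & $O(\sqrt{KT/\eps})$ & \cite{ART25} & $\tilde{O}(\sqrt{KT} + K/\eps)$\\
\hline
\end{tabular}
\caption{Worst-case regret of $(\eps,0)$-differentially private bandit algorithms, for $K/T \leq \eps \leq 1$.}
\end{center}
\end{figure}

\subsection{Techniques}

\paragraph{Upper Bound:}
The source of the factor $1/\sqrt{\eps}$ is already visible with two arms. Suppose we explore an arm with probability $q$ in each round. An unbiased estimate of its total loss then has sensitivity $1/q$, so privacy calls for noise of size about $1/(q\eps)$. If the arm is bad, exploring it costs $qT$. No choice of $q$ makes both quantities smaller than $\sqrt{T/\eps}$.

Steinke and Ullman \cite{SU15} faced a similar conflict when releasing marginals with small worst-case error. Their mechanism adds noise at a level that is adequate for most coordinates. It then uses a second private mechanism, the sparse vector algorithm, to identify and fix the coordinates where the first one fails. This is cheap because few fixes are needed.

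Our algorithm has a similar two-part structure. The first mechanism explores each arm with probability about $1/K$ and runs exponential weights on noisy estimates of the total losses. This works well for the arms that stay near the leader. A second mechanism, the \emph{monitor}, has its own independent noise and looks for the exceptional arms, namely those that have fallen far behind. It repairs such an arm by halving its exploration rate and doubling its noise, and it does so again each time the gap roughly doubles. An arm that is far behind can tolerate the extra noise, and exploring it costs the same amount at every scale. (Our monitor applies threshold tests to private counters, in place of the sparse vector algorithm.)

The new difficulty is that an arm can catch up again. Its estimate then carries far too much noise, and the natural response is to restart. But a restart costs as much as our whole regret budget, and the adversary can force many of them.

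We solve this by making every restart pay for itself. When the monitor demotes an arm, we place a tiny \emph{bet} on that arm. The stake grows exponentially as the arm gains on the leader and shrinks as it loses ground. The bets are the gradient of a potential function, so oscillations of the gap cost almost nothing. We restart exactly when the bets have earned a fixed amount. This happens before any demoted arm has caught up, and the earnings cover all the costs incurred since the previous restart. Only the final, unfinished epoch is left unpaid, apart from the usual variance term of exponential weights.

Several ingredients come from earlier work. Discarding bad arms and retesting them at a decreasing rate is used in best-of-both-worlds bandit algorithms \cite{BS12,AC16}. Betting against a baseline at almost no risk appears in \cite{EKMW08,KP11}, and giving each arm its own learning rate appears in \cite{BDHN17}. The private counters are from \cite{DNPR10,CSS11}, and we analyze their noise by replacing it with a single draw, as in \cite{AS17}. The independence of the monitor is what makes this replacement valid for us.

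\paragraph{Lower Bound:}
Steinke and Ullman \cite{SU15} also used \emph{group privacy} to obtain lower bounds that interpolate between pure and approximate differential privacy. We use a version of group privacy suited to bandits. Changing the losses of one arm in all $T$ rounds acts like changing a group whose size is the number of times that arm is played. Hence an algorithm must play each bad arm many times before it can safely conclude that the arm is bad.

\section{Preliminaries}

A \emph{loss sequence} is a list $\ell = (\ell_1,\dots,\ell_T)$ of vectors in $[0,1]^K$. Two loss sequences are \emph{adjacent} if they differ in at most one round. A \emph{bandit algorithm} $M$ chooses each arm $a_t \in [K]$ using its own randomness and the values $\ell_1(a_1),\dots,\ell_{t-1}(a_{t-1})$. We write $M(\ell) = (a_1,\dots,a_T)$.

\begin{definition}[Differential Privacy \cite{DMNS06,DKMMN06}]
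A bandit algorithm $M$ is \emph{$(\eps,\delta)$-differentially private} if, for all adjacent $\ell,\ell'$ and all $S \subseteq [K]^T$,
$$
\pr{}{M(\ell) \in S} \leq e^{\eps}\, \pr{}{M(\ell') \in S} + \delta.
$$
\end{definition}

For the upper bound we assume $2 \leq K \leq T$ and $0 < \eps \leq 1$, and we set
$$
\lambda := \lceil \log_2 T \rceil + 1.
$$
Thus $\lambda \geq 2$, $2T \leq 2^\lambda$, and $1 + \ln K \leq \lambda$.

Our algorithm accesses the losses only through the binary tree mechanism \cite{DNPR10,CSS11}. We use the version of \cite{AS17}, in which the noise is padded so that its distribution does not change over time.

\begin{definition}[Counter]
A \emph{counter with range $B$} receives up to $T$ inputs $y_1,y_2,\ldots \in [0,B]$. It holds an independent Laplace variable of scale $2\lambda/\eps$ for each dyadic subinterval of $\{1,\dots,2^{\lambda-1}\}$. After $r \geq 0$ inputs, it writes $\{1,\dots,r\}$ as a disjoint union of at most $\lambda$ dyadic intervals and reports
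$$
y_1 + \dots + y_r + B \cdot Z_r .
$$
Here $Z_r$ is the sum of the variables of these intervals, together with enough fresh Laplace variables of the same scale to make exactly $\lambda$ terms.
\end{definition}

\begin{fact}[Counter Noise] \label{fact:noise}
The variables $Z_0,\dots,Z_T$ do not depend on the inputs, they all have the same distribution, and
$$
\pr{}{|Z_r| > 16\lambda^2/\eps} \leq T^{-5}.
$$
\end{fact}

\begin{proof}
Only the tail bound needs proof. With $b = 2\lambda/\eps$ we have $\ex{}{e^{\pm Z_r/(2b)}} = (4/3)^\lambda$. By Markov's inequality,
$\pr{}{|Z_r| > 8b\lambda} \leq 2\,(4/3)^\lambda e^{-4\lambda} \leq 2 \cdot 2^{-5\lambda} \leq T^{-5}$.
\end{proof}

\section{A New Algorithm for Adversarial Bandits}

We use the following parameters:
\begin{equation} \label{eqn:params}
q = \frac{1}{400K\lambda^2}, \qquad
\sigma = \frac{16\lambda^2}{q\eps}, \qquad
\theta = \sigma + \sqrt{\frac{T}{q\lambda}}, \qquad
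H = 64\lambda\theta, \qquad
D = 16\lambda H.
\end{equation}
Informally, $q$ is the initial exploration rate, $\sigma$ bounds the noise, and $\theta$ is the temperature of exponential weights. The amount that the bets must earn is $H$, and $D$ is the unit in which gaps are measured. We will repeatedly use that $1/q \leq \sigma \leq \theta \leq H/128$ and $D \geq 32H$.

\begin{thm}[Main Theorem] \label{thm:Main}
The algorithm in Figure \ref{fig:alg} is $(\eps,0)$-differentially private. On every loss sequence, its regret is at most
$$
0.3H + \frac{T}{q\theta} + 2.
$$
\end{thm}

Theorem \ref{thm:intro-upper} follows by substituting \eqref{eqn:params}. Indeed, the bound is $O(\lambda\sigma + \sqrt{T\lambda/q})$, where $\lambda \sigma = 6400K\lambda^5/\eps$ and $\sqrt{T\lambda/q} = 20\lambda^{3/2}\sqrt{KT}$. The algorithm uses $O(K\log T)$ arithmetic operations and noise samples per round.

\subsection{The Algorithm}

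Time is divided into \emph{epochs}. At any moment each arm $i$ has a \emph{scale} $s_i \in \{1,2,4,\dots,2^\lambda\}$. The arms of scale $1$ form the \emph{core} $C$, which will never be empty. Given the scales, define the following functions of $y \in \R^K$:
\begin{align*}
\Phi(y) &= -\theta \ln \sum_{i \in C} e^{-y_i/\theta}, &
w_i(y) &= \exp\left(\frac{\Phi(y) - y_i}{s_i H}\right) \quad (i \notin C),\\
U(y) &= \sum_{i \notin C} s_i H\, w_i(y), &
G(y) &= \Phi(y) - U(y).
\end{align*}
Thus $\Phi$ is a soft minimum over the core, and
\begin{equation} \label{eqn:softmin}
\min_{i \in C} y_i - \theta \ln K \;\leq\; \Phi(y) \;\leq\; \min_{i \in C} y_i .
\end{equation}
One should think of $w_i$ as the stake on arm $i$, and of $U$ as the total earnings of the bets.

Let $W = \sum_{i \notin C} w_i$. For $i \in C$ let $\pi_i = \partial_i \Phi = e^{-y_i/\theta}/\sum_{k \in C} e^{-y_k/\theta}$. Differentiating gives
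\begin{equation} \label{eqn:gradient}
\partial_i G = \begin{cases} (1-W)\,\pi_i & i \in C,\\ w_i & i \notin C. \end{cases}
\end{equation}
Arms outside the core have $s_i \geq 2$, so $W \leq U/(2H)$. Hence, if $U(y) \leq 2H$, then $W(y) \leq 1$ and $\nabla G(y)$ is a probability distribution on the arms.

Each arm $i$ also has a \emph{base} $b_i \in \R$ and two independent counters with range $s_i/q$, called its \emph{play counter} and its \emph{monitor counter}.

\begin{figure}[ht]
\begin{framed}
\begin{algorithmic}
\INDSTATE[0]{To \emph{start an epoch}: for every $i$, set $s_i = 1$ and $b_i = 0$, and create two new counters.}
\INDSTATE[0]{Start an epoch. For $t = 1,\dots,T$:}
\INDSTATE[1]{1. For every $i$, let $v_i$ be $b_i$ plus the report of its play counter.}
\INDSTATE[2]{Let $p_t = \nabla G(v)$ if $U(v) \leq 2H$, and let $p_t$ be uniform otherwise.}
\INDSTATE[1]{2. Select at most one arm to \emph{explore}, selecting arm $i$ with probability $q/s_i$.}
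\INDSTATE[2]{If arm $i$ is selected, play $a_t = i$ and set $\hl_t = (s_i/q)\,\ell_t(i)\, e_i$.}
\INDSTATE[2]{If no arm is selected, play $a_t \sim p_t$, ignore the observed loss, and set $\hl_t = 0$.}
\INDSTATE[1]{3. For every $i$, give $\hl_t(i)$ to both of its counters.}
\INDSTATE[2]{Let $u_i$ be $b_i$ plus the report of its monitor counter.}
\INDSTATE[1]{4. If $U(u) \geq H$, \emph{restart}: start a new epoch and go to the next round.}
\INDSTATE[1]{5. Otherwise let $m = \min_{i \in C} u_i$.}
\INDSTATE[2]{\emph{Demote} every arm $i$ with $s_i < 2^\lambda$ and $u_i \geq m + 4 s_i D$, as follows.}
\INDSTATE[3]{Double $s_i$, then set $b_i = m + s_i D$ and create two new counters for $i$.}
\end{algorithmic}
\end{framed}
\vspace{-6mm}
\caption{The private bandit algorithm. Here $e_i$ is the $i$-th standard basis vector.}
\label{fig:alg}
\end{figure}

The core arm that attains $m$ is never demoted, so the core is indeed nonempty. A \emph{phase} of arm $i$ is a maximal interval of rounds within one epoch during which $s_i$ is constant. Each phase has its own base and its own pair of counters.

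\subsection{Privacy}

\begin{lem} \label{lem:privacy}
The algorithm is $(\eps,0)$-differentially private.
\end{lem}

\begin{proof}
Let $\ell$ and $\ell'$ differ only in round $t$. Condition on all the randomness used up to and including the choice of $a_t$. Up to this point the two executions are identical. If no arm is explored in round $t$, then the losses of that round are never used, and the executions remain identical.

Suppose arm $i$ is explored. Each of its two counters then receives an input that differs between the executions by some $d$ with $|d| \leq B$, where $B = s_i/q$. In each counter, exactly $\lambda$ dyadic intervals contain the position of this input. Their Laplace variables have not been used yet, and every later report of that counter uses exactly one of them. Translating these $2\lambda$ variables by $-d/B$ therefore cancels the difference in all later reports.

The algorithm depends on the losses only through the reports. By induction on the rounds, the execution on $\ell'$ with the translated variables plays the same arms as the execution on $\ell$ with the original ones. Each translation changes a Laplace density by a factor of at most $e^{\eps/(2\lambda)}$, for a total factor of at most $e^{\eps}$.
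\end{proof}

\subsection{Regret}

Fix a loss sequence $\ell$. The \emph{score} $x_i$ of arm $i$ is $b_i$ plus the sum of the inputs given to its current counters. The algorithm never sees the scores, but $u$ and $v$ are noisy versions of them. We first replace the algorithm by one whose noise is easier to handle.

\begin{lem} \label{lem:ideal}
There is a process whose expected total loss is within $1$ of that of the algorithm, and which follows Figure \ref{fig:alg} except for the values of $u$ and $v$. These values satisfy the following.
\begin{itemize}
\item In Step 3, $|u_i - x_i| \leq s_i \sigma$ for all $i$.
\item In Step 1, $v_i = x_i + s_i \xi_i$ for all $i$, where $\xi \in [-\sigma,\sigma]^K$ is drawn once, before the first round.
\end{itemize}
\end{lem}

\begin{proof}
Draw in advance the noise of every counter that might be created, indexed by its arm, its type, and the first round of its phase. At most $2KT^2 \leq 2T^3$ variables $Z_r$ could ever appear in a report. Clip each of them to $[-16\lambda^2/\eps,\, 16\lambda^2/\eps]$. By Fact \ref{fact:noise}, this alters the execution with probability at most $2T^{-2}$, and so alters the expected total loss by at most $1$. After clipping, the noise in every report for arm $i$ is at most $(s_i/q) \cdot 16\lambda^2/\eps = s_i\sigma$ in absolute value.

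Now observe that $v$ affects only the arm played in rounds without exploration, and the losses of those rounds are ignored. So the epochs, scales, scores, and explored arms are all independent of the noise in the play counters. Conditioned on all of these, in every round the vector $((v_i - x_i)/s_i)_{i \in [K]}$ has independent coordinates with one fixed distribution, again by Fact \ref{fact:noise}. Replacing this vector in all rounds by a single independent draw $\xi$ does not change the expected loss of any round.
\end{proof}

For the rest of this section we analyze this process, conditioned on $\xi$. In round $t$, let $s^t$ denote the scales, and let $C_t,\Phi_t,U_t,G_t$ be the corresponding core and functions. Let $x^t$ be the scores at the start of the round, and let $\bar{x}^t = x^t + \hl_t$ be the scores after Step 3. Let $z^t = (s^t_i \xi_i)_{i \in [K]}$, and define
$$
g_t = G_t(x^t + z^t), \qquad
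\bar{g}_t = G_t(\bar{x}^t + z^t), \qquad
M_t = \min_{i \in C_t} x^t_i, \qquad
\bar{M}_t = \min_{i \in C_t} \bar{x}^t_i .
$$
Note that $0 \leq \hl_t(i) \leq s^t_i/q \leq s^t_i \sigma$.

Call $y,y' \in \R^K$ \emph{close} in round $t$ if $|y_i - y'_i| \leq 2 s^t_i \sigma$ for all $i$. In that case $|\Phi_t(y) - \Phi_t(y')| \leq 2\sigma$, so the exponent of each $w_i$ changes by at most $4\sigma/H \leq 1/32$. Therefore
\begin{equation} \label{eqn:close}
U_t(y') \leq 1.1\, U_t(y) \qquad \text{whenever $y$ and $y'$ are close.}
\end{equation}

The next lemma says that the stakes stay bounded, and that demotions have almost no effect on the potential.

\begin{lem} \label{lem:invariant}
In every round $t$:
\begin{enumerate}
\item[(a)] $U_t(y) \leq 2H$ for every $y$ close to $x^t$. In particular, $p_t = \nabla G_t(x^t + z^t)$.
\end{enumerate}
If rounds $t$ and $t+1$ belong to the same epoch, then also:
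\begin{enumerate}
\item[(b)] $|g_{t+1} - \bar{g}_t| \leq H/(100T)$.
\item[(c)] $x^{t+1}_i \leq \bar{x}^t_i$ for all $i$, and $M_{t+1} = \bar{M}_t$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction that $U_t(x^t) \leq 1.2H$, which implies (a) by \eqref{eqn:close}. In the first round of an epoch, $U_t = 0$. Now suppose the bound holds in round $t$, and that round $t+1$ is in the same epoch. Let $u$ and $m$ be the values computed in round $t$, and write $s = s^t$ and $s' = s^{t+1}$.

Fix any $\zeta \in [-\sigma,\sigma]^K$, and let $y_i = \bar{x}^t_i + s_i\zeta_i$ and $y'_i = x^{t+1}_i + s'_i \zeta_i$. Then $y$ is close to both $x^t$ and $u$. The vectors $y$ and $y'$ agree on the arms that are not demoted. One of these is the core arm attaining $m$, and its coordinate is at most $m + 2\sigma$. Thus $\Phi_t(y)$ and $\Phi_{t+1}(y')$ are both at most $m + 2\sigma$. On the other hand, a demoted arm $i$ has $y_i \geq m + 4s_iD - 2s_i\sigma$ and $y'_i \geq m + s'_i D - s'_i \sigma$, which gives
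\begin{equation} \label{eqn:far}
y_i \geq (m + 2\sigma) + s_i D/2 \qquad \text{and} \qquad y'_i \geq (m + 2\sigma) + s'_i D/2 .
\end{equation}

Recall that $D/(2\theta) \geq D/(2H) = 8\lambda$ and $2K \leq 2^\lambda$. By \eqref{eqn:far}, removing the demoted arms from the core changes the soft minimum by
$$
0 \leq \Phi_{t+1}(y') - \Phi_t(y) \leq \theta K e^{-8\lambda} \leq H e^{-6\lambda}.
$$
Next compare $U_t(y)$ with $U_{t+1}(y')$. The demoted arms contribute at most $2K$ terms to these two sums. By \eqref{eqn:far} each term is at most $2^\lambda H e^{-8\lambda}$, so together they are at most $He^{-6\lambda}$. Every other term is multiplied by a factor between $1$ and $\exp(e^{-6\lambda}/2) \leq 1 + e^{-6\lambda}$. Since $U_t(y) \leq 2H$, we conclude that
$$
|U_{t+1}(y') - U_t(y)| \leq 3He^{-6\lambda}
\qquad \text{and} \qquad
|G_{t+1}(y') - G_t(y)| \leq 4He^{-6\lambda} \leq \frac{H}{100T}.
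$$
Taking $\zeta = \xi$ gives (b). There was no restart in round $t$, so $U_t(u) < H$, and $U_t(\bar{x}^t) \leq 1.1H$ by \eqref{eqn:close}. Taking $\zeta = 0$ then gives $U_{t+1}(x^{t+1}) \leq 1.2H$, which completes the induction.

For (c), the score of a demoted arm changes from at least $m + 4s_iD - s_i\sigma$ to $m + 2s_iD$, so it decreases. The other scores do not change. Since $\bar{M}_t \leq m + \sigma$, no demoted arm attains the minimum $\bar{M}_t$.
\end{proof}

Let $c_t = \langle p_t, \hl_t \rangle$ be the estimated loss of the distribution $p_t$. We now show that $c_t$ equals the change in the potential, up to a small remainder.

\begin{lem} \label{lem:step}
Let $r_t = c_t - (\bar{g}_t - g_t)$. Then $r_t \geq 0$ and $\ex{}{r_t} \leq 1/(q\theta)$.
\end{lem}

\begin{proof}
If no arm is explored, then $r_t = 0$. Suppose arm $i$ is explored, and let $h(\tau) = G_t(x^t + z^t + \tau e_i)$ for $0 \leq \tau \leq \hl_t(i)$. Then $r_t = h(0) + \hl_t(i)\, h'(0) - h(\hl_t(i))$. All points on this segment are close to $x^t$, so $W \leq 1$ along it. Differentiating \eqref{eqn:gradient}, for $i \in C_t$ we get
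$$
-h'' = \frac{(1-W)\,\pi_i(1-\pi_i)}{\theta} + \pi_i^2 \sum_{k \notin C_t} \frac{w_k}{s^t_k H} \;\in\; \left[0,\ \frac{\pi_i}{\theta}\right],
$$
and for $i \notin C_t$ we get $-h'' = w_i/(s^t_i H)$. In both cases $h$ is concave, so $r_t \geq 0$.

The quantities $\pi_i$ (for $i \in C_t$) and $w_i$ (for $i \notin C_t$) are nonincreasing in $\tau$, so we may bound them by their values at $x^t + z^t$. Arm $i$ is explored with probability $q/s^t_i$, and $\hl_t(i) \leq s^t_i/q$. By Taylor's theorem, the expectation of $r_t$ given the past is at most
$$
\sum_{i \in C_t} q \cdot \frac{1}{q^2} \cdot \frac{\pi_i}{2\theta}
\;+\; \sum_{i \notin C_t} \frac{q}{s^t_i} \cdot \frac{(s^t_i)^2}{q^2} \cdot \frac{w_i}{2 s^t_i H}
\;=\; \frac{1}{2q\theta} + \frac{W}{2qH} \;\leq\; \frac{1}{q\theta}. \qedhere
$$
\end{proof}

We record two consequences. By Lemma \ref{lem:invariant}(b), for rounds $a \leq b$ in the same epoch,
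\begin{equation} \label{eqn:telescope}
\left| \sum_{t=a}^b (c_t - r_t) - (\bar{g}_b - g_a) \right| \leq \frac{H}{100}.
\end{equation}
Let $\rho = H/64$, so that $\sigma + \theta \ln K \leq \lambda\theta = \rho$. By \eqref{eqn:softmin}, in every round,
\begin{equation} \label{eqn:gM}
\left| g_t + U_t(x^t + z^t) - M_t \right| \leq \rho
\qquad \text{and} \qquad
\left| \bar{g}_t + U_t(\bar{x}^t + z^t) - \bar{M}_t \right| \leq \rho .
\end{equation}

The next two lemmas account for a single epoch, and they hold for every outcome of the randomness. The first shows that an epoch ending in a restart outperforms every arm by a margin.

\begin{lem}[Exploitation] \label{lem:exploit}
For every epoch $I$ and every arm $k$,
$$
\sum_{t \in I} \left(c_t - \hl_t(k)\right) \;\leq\; \sum_{t \in I} r_t + 0.1H - 0.9H \cdot \mathbf{1}[I \text{ ends with a restart}].
$$
\end{lem}

\begin{proof}
Let $I = \{a,\dots,b\}$. At the start of the epoch $x^a = 0$ and $U_a = 0$, so $g_a \geq -\rho$. By \eqref{eqn:telescope} and \eqref{eqn:gM},
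$$
\sum_{t \in I} c_t \;\leq\; \sum_{t \in I} r_t + \bar{M}_b + 2\rho + \frac{H}{100} - U_b(\bar{x}^b + z^b).
$$
The last quantity $U_b(\bar{x}^b + z^b)$ is nonnegative. If the epoch ends with a restart, then $U_b(u) \geq H$ for the vector $u$ of round $b$. This vector is close to $\bar{x}^b + z^b$, so in that case $U_b(\bar{x}^b + z^b) \geq H/1.1 \geq 0.9H$.

Now consider arm $k$. Demotions only lower its score, by Lemma \ref{lem:invariant}(c), so $\sum_{t \in I} \hl_t(k) \geq \bar{x}^b_k$. If $k \in C_b$, then $\bar{x}^b_k \geq \bar{M}_b$. Otherwise $w_k(\bar{x}^b) \leq 1$ by Lemma \ref{lem:invariant}(a), which means that $\bar{x}^b_k \geq \Phi_b(\bar{x}^b) \geq \bar{M}_b - \rho$. The lemma follows, because $3\rho + H/100 \leq 0.1H$.
\end{proof}

The second shows that exploration costs less than this margin.

\begin{lem}[Exploration] \label{lem:explore}
For every epoch $I$,
$$
\sum_{t \in I} \ \sum_{i \,:\, s^t_i < 2^\lambda} \frac{q}{s^t_i} \left( \hl_t(i) - c_t \right) \;\leq\; 0.2H .
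$$
\end{lem}

\begin{proof}
Consider a phase $\{a,\dots,b\}$ of arm $i$ with scale $s < 2^\lambda$. We first bound its score at the two ends of the phase.

If $s = 1$, then $x^a_i = 0 = M_a$. If $s > 1$, then $x^a_i = m + sD$, where $m$ is the value computed in round $a-1$ and $|m - M_a| \leq \sigma$. In both cases $M_a \leq x^a_i \leq M_a + sD + \sigma$. We claim that
$$
x^b_i \leq M_b + 4sD + 2s\sigma .
$$
If $b = a$, this follows from the previous bound. If $b > a$, it holds because arm $i$ was not demoted in round $b-1$. Since $\bar{x}^b_i \leq x^b_i + s\sigma$ and $M_b \leq \bar{M}_b$, we obtain
$$
\sum_{t=a}^b \hl_t(i) \;=\; \bar{x}^b_i - x^a_i \;\leq\; \bar{M}_b - M_a + 4sD + 3s\sigma .
$$
On the other hand, $r_t \geq 0$, and the values of $U_t$ in \eqref{eqn:gM} lie in $[0,2H]$. So \eqref{eqn:telescope} and \eqref{eqn:gM} give
$$
\sum_{t=a}^b c_t \;\geq\; \bar{g}_b - g_a - \frac{H}{100} \;\geq\; \bar{M}_b - M_a - 3H .
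$$
Thus the phase contributes at most $(q/s)(4sD + 3s\sigma + 3H) \leq 5qD$. An epoch contains at most $K\lambda$ such phases, and $5K\lambda q D = 80K\lambda^2 q H = 0.2H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Privacy is Lemma \ref{lem:privacy}. For the regret, we work with the process of Lemma \ref{lem:ideal} and fix an arm $k$.

Given the past, $s^t$ and $p_t$ are determined, and $\hl_t$ has expectation $\ell_t$. Each arm $i$ is explored with probability $q/s^t_i$, and with the remaining probability $a_t$ is drawn from $p_t$. Therefore
$$
\ex{}{\ell_t(a_t)} - \ell_t(k) \;=\; \ex{}{\left(c_t - \hl_t(k)\right) + \sum_{i=1}^K \frac{q}{s^t_i}\left(\hl_t(i) - c_t\right)}.
$$
Since $c_t \geq 0$, the terms with $s^t_i = 2^\lambda$ contribute at most $Kq2^{-\lambda} \leq 1/T$ to this expectation.

We sum the remaining terms over each epoch, using Lemmas \ref{lem:exploit} and \ref{lem:explore}. An epoch $I$ that ends with a restart contributes at most $\sum_{t \in I} r_t + 0.3H - 0.9H \leq \sum_{t \in I} r_t$. Only the last epoch can end without a restart, and it contributes at most $\sum_{t \in I} r_t + 0.3H$. By Lemma \ref{lem:step},
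$$
\sum_{t=1}^T \left( \ex{}{\ell_t(a_t)} - \ell_t(k) \right) \;\leq\; 0.3H + \frac{T}{q\theta} + 1 .
$$
This holds for every $\xi$, and hence on average over $\xi$. Passing from the process of Lemma \ref{lem:ideal} back to the algorithm adds at most $1$.
\end{proof}

\section{Lower Bounds for Pure and Approximate Differential Privacy}

Ordinary group privacy says nothing useful about two loss sequences that differ in all $T$ rounds. Under bandit feedback, however, only the rounds in which the algorithm observes a difference count toward the size of the group. For $\delta = 0$, this observation underlies the lower bounds of \cite{SS18,AB22}.

\begin{lem}[Group Privacy for Bandits] \label{lem:group}
Let $M$ be an $(\eps,\delta)$-differentially private bandit algorithm. Let $\ell$ and $\ell'$ differ only in the losses of arm $i$, and let $N$ be the number of rounds in which arm $i$ is played. For every real $k \geq 0$,
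$$
\pr{M(\ell)}{N \leq k} \;\leq\; e^{\eps k} \left( \pr{M(\ell')}{N \leq k} + T\delta \right).
$$
\end{lem}

\begin{proof}
For $1 \leq t \leq T+1$, let $P_t$ be the distribution of the output of $M$ on the sequence that agrees with $\ell$ before round $t$ and with $\ell'$ from round $t$ on. For $a \in [K]^T$, define
$$
f_t(a) = \mathbf{1}[N \leq k] \cdot \exp\big( \eps \cdot |\{ \tau \geq t : a_\tau = i \}| \big) \;\in\; [0, e^{\eps k}].
$$
We claim that
\begin{equation} \label{eqn:hybrid}
\ex{P_{t+1}}{f_{t+1}} \leq \ex{P_t}{f_t} + \delta e^{\eps k}.
\end{equation}
The two underlying loss sequences differ only in the loss of arm $i$ in round $t$. Along an output $a$ with $a_t \neq i$, the algorithm receives the same feedback from both. So $P_{t+1}(a) = P_t(a)$, and also $f_{t+1}(a) = f_t(a)$. For the remaining outputs, we apply differential privacy to the level sets of $f_{t+1} \cdot \mathbf{1}[a_t = i]$ and integrate:
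$$
\ex{P_{t+1}}{f_{t+1}\, \mathbf{1}[a_t = i]} \;\leq\; e^{\eps} \ex{P_t}{f_{t+1}\, \mathbf{1}[a_t = i]} + \delta e^{\eps k} \;=\; \ex{P_t}{f_t\, \mathbf{1}[a_t = i]} + \delta e^{\eps k}.
$$
This proves \eqref{eqn:hybrid}. The lemma follows by summing over $t$, since $P_{T+1}$ is the distribution of $M(\ell)$, $P_1$ is the distribution of $M(\ell')$, $f_{T+1} = \mathbf{1}[N \leq k]$, and $f_1 \leq e^{\eps k}\, \mathbf{1}[N \leq k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-lower}]
Let $R$ be the worst-case regret of the algorithm. We have $\sqrt{\gamma} \geq \gamma \ln(1/\gamma)$ and $T\gamma \geq K/\eps$, so we are done if $R > T\sqrt{\gamma}/32$. Assume that $R \leq T\sqrt{\gamma}/32$.

Let $\ell$ give loss $1/2$ to arm $1$ and loss $1$ to all other arms, in every round. Each play of an arm other than $1$ adds $1/2$ to the regret. So some arm $i \neq 1$ is played at most $2R/(K-1)$ times in expectation. Let $N$ count the plays of this arm, and let $k = 4R/(K-1) \leq T/2$. By Markov's inequality, $N \leq k$ with probability at least $1/2$ under $\ell$.

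Let $\ell'$ be the same as $\ell$, except that arm $i$ always has loss $0$. If $N \leq k$, then the total loss under $\ell'$ is at least $T/4$. So this event has probability at most $4R/T$ under $\ell'$. By Lemma \ref{lem:group},
$$
1 \;\leq\; e^{\eps k} \left( \frac{8R}{T} + 2T\delta \right) \;\leq\; e^{\eps k}\left( \frac{\sqrt{\gamma}}{4} + 2\gamma \right) \;\leq\; e^{\eps k} \sqrt{\gamma},
$$
where the last step uses $\gamma \leq 1/8$. Hence $k \geq \ln(1/\gamma)/(2\eps)$, and
$$
R = \frac{(K-1)k}{4} \geq \frac{K}{16\eps} \ln\frac{1}{\gamma}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
For the upper bound, use the better of Theorem \ref{thm:intro-upper} and the algorithm that always plays arm $1$.

For the lower bound, every bandit algorithm has worst-case regret $\Omega(\sqrt{KT})$ when $2 \leq K \leq T$ \cite{ACFS02}. In addition, an $(\eps,\delta)$-differentially private algorithm is also $(\eps',\delta)$-differentially private for $\eps' = \max\{\eps, 16K/T\}$. With $\eps'$ in place of $\eps$ we have $\gamma \leq 1/8$. So Theorem \ref{thm:intro-lower} gives regret $\Omega(K/\eps') = \Omega(\min\{T, K/\eps\})$.
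\end{proof}

\end{document}
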